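\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EP}{\mathbb{E}^{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\mathbb{L}_G}
\newcommand{\us}{\underline{\sigma}}

\begin{document}

\title{A maximum principle approach to infinite horizon quadratic backward
stochastic differential equations driven by $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
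\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Sun and Wang that an infinite
horizon $G$-BSDE with quadratic, strictly monotone generators has a unique
bounded solution. Starting, as they do, from solvability on finite horizon, we
compare two solutions by adding a small exponential corrector to their
difference and applying an elementary maximum principle. This replaces the
linearization, the BMO estimates, the Girsanov transformation and the
extension of the $G$-expectation space. The comparison theorems follow from
the same estimate.
\end{abstract}

\section{Introduction}

We are concerned with the backward stochastic differential equation driven by a
$d$-dimensional $G$-Brownian motion ($G$-BSDE)
\begin{equation}
Y_t=Y_T+\int_t^Tf(s,Y_s,Z_s)ds+\sum_{i,j=1}^d\int_t^Tg^{ij}(s,Y_s,Z_s)
d\langle B\rangle_s^{ij}-\int_t^TZ_sdB_s-(K_T-K_t),\label{eq}
\end{equation}
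required to hold whenever $0\le t\le T<\infty$. The generators are strictly
monotone in $y$ and may grow quadratically in $z$, and $K$ is a nonincreasing
$G$-martingale. Lin, Sun and Wang \cite[Theorem 4.9]{LSW} proved that there is
exactly one solution $(Y,Z,K)$ with bounded $Y$. Our goal is a simpler proof of
their theorem under the same assumptions.

Under a single probability, the Lipschitz theory of BSDEs is due to Pardoux and
Peng \cite{PP}, and the quadratic theory to Kobylanski \cite{K}. Briand and Hu
\cite{BH1998} solved monotone equations on an unbounded time interval by
showing that finite horizon solutions converge exponentially fast. Briand and
Confortola \cite{BC} carried this scheme over to quadratic generators.

In Peng's $G$-expectation framework \cite{Peng}, finite horizon equations were
solved by Hu, Ji, Peng and Song \cite{HJPS} in the Lipschitz case and by Hu, Lin
and Soumana Hima \cite{HLS} in the quadratic case. Cao and Tang \cite{CT}
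obtained a quadratic comparison theorem from $G$-BMO martingales and the
$G$-Girsanov theorem. For convex or concave generators, Hu, Tang and Wang
\cite{HTW} used instead the $\theta$-method of \cite{BH2008}. On the infinite
horizon, the Lipschitz case is due to Hu and Wang \cite{HW} and the quadratic
case to \cite{LSW}. Recently, Kim and Park \cite{KP} treated Markovian quadratic
equations, including exponential convergence in the horizon, by linearization,
truncation and $G$-BMO estimates. For the closely related quadratic second order
BSDEs, see Possama\"{\i} and Zhou \cite{PZ}.

The difficulty in (\ref{eq}) is to estimate the difference of two solutions
uniformly in the horizon. In \cite{LSW}, a regularized linearization turns this
difference into the solution of a linear equation with $G$-BMO coefficients.
That equation is then solved by a Girsanov transformation in an auxiliary
sublinear expectation space of dimension $2d+d(d-1)+d^2(d-1)/2$.

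We argue directly. With $V=Z-Z'$, the troublesome part of the drift of $Y-Y'$
has size $(1+|Z|+|V|)|V|$. We add to $Y-Y'$ the process $\varepsilon W$, where
$W$ is $e^{-\lambda Y}$ plus an affine function of time. This supplies a positive
drift of order $\varepsilon(1+|Z|^2)$. By Young's inequality, the remaining
error is at most a constant times the square of the \emph{new} martingale
integrand. Such an error cannot make a bounded process with nonpositive terminal
value positive, however large the constant is. We may therefore let
$\varepsilon\to0$.

The ingredients have classical sources. Changing the unknown and then testing
with a large power of a positive part is the method of Barles and Murat
\cite{BM} for elliptic equations and of Kobylanski \cite{K} for BSDEs.
Perturbation to a strict subsolution is a standard device for maximum
principles. It\^{o}'s formula for $e^{-\lambda Y}$, applied under each
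probability separately, is the usual way to estimate $Z$; see \cite{PZ,HTW}. The
approximation in the horizon is that of \cite{BH1998,HW,LSW}. Our contribution
is to use $e^{-\lambda Y}$ as a corrector in the comparison of $G$-BSDEs, which
requires no convexity and works in the same way for every $d$. The only result
on BSDEs that we quote is finite horizon existence, on which \cite{LSW} also
rests. All our estimates come from the classical It\^{o} formula for the three
functions $(x^+)^p$, $e^{-\lambda x}$ and $x^2$.

Section \ref{Pre} fixes the setting. Section \ref{Max} contains the maximum
principle and the corrector. In Section \ref{Inf} we deduce the stability
estimates, the comparison theorems and the main result, Theorem \ref{main}.

\section{Preliminaries\label{Pre}}

We write $\mathbb{S}(d)$ for the symmetric $d\times d$ matrices with their usual
order, $I_d$ for the identity matrix, and $x^+:=\max\{x,0\}$.

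\subsection{$G$-expectation and $G$-martingales}

Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R^d)$. Let
$G:\mathbb{S}(d)\to\R$ be monotone, sublinear and non-degenerate: for some
$\us>0$, $G(A)-G(A')\ge\frac12\us^2\operatorname{tr}[A-A']$ whenever $A\ge A'$.
Every element of
\[
\Gamma:=\{\gamma\in\mathbb{S}(d):\operatorname{tr}[\gamma A]\le2G(A)
\text{ for all }A\in\mathbb{S}(d)\}
\]
then satisfies $\us^2I_d\le\gamma\le\bar\sigma^2I_d$, where
$\bar\sigma^2:=2G(I_d)$. Put
$\bar\sigma_\Sigma^2:=\sum_{i,j}\max_{\gamma\in\Gamma}|\gamma^{ij}|$.

Denote by $\E$ and $\E_t$ the $G$-expectation and the conditional
$G$-expectation. We use the usual Banach spaces:
\begin{itemize}
\item $\LG^p(\Omega_t)$, the completion of the bounded Lipschitz cylinder
functions of $B_{\cdot\wedge t}$ under $\E[|\cdot|^p]^{1/p}$;
\item $\mathcal{H}_G^2(0,T;\R^d)$, the completion of the adapted step processes
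with such values under $\E[\int_0^T|\cdot|^2dt]^{1/2}$;
\item $\mathcal{S}_G^2(0,T)$, the completion of the processes
$h(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$, with $h$ bounded and Lipschitz,
under $\E[\sup_{t\le T}|\cdot|^2]^{1/2}$.
\end{itemize}
The following basic facts can be found in \cite{DHP,Peng}.
\begin{enumerate}
\item[(G1)] There is a family $\mathcal{P}_G$ of probabilities with
$\E=\sup_{\PP\in\mathcal{P}_G}\EP$. Under each $\PP\in\mathcal{P}_G$, $B$ is a
continuous martingale, the $G$-stochastic integrals agree with the classical
ones, and $d\langle B\rangle_t=\gamma_tdt$ for a progressively measurable
$\Gamma$-valued process $\gamma$.
\item[(G2)] For $p\ge1$, the map $\E_t:\LG^p(\Omega_T)\to\LG^p(\Omega_t)$ is
$1$-Lipschitz and positively homogeneous. It satisfies $\E[\E_t[\xi]]=\E[\xi]$,
and $\E_t[\zeta+\xi]=\zeta+\E_t[\xi]$ for $\zeta\in\LG^p(\Omega_t)$.
\end{enumerate}
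Relations between random variables are understood quasi-surely (q.s.), that is,
$\PP$-a.s.\ for every $\PP\in\mathcal{P}_G$. For continuous processes,
$dX_t\ge dX_t'$ means that $X-X'$ is q.s.\ nondecreasing. All stochastic calculus
below is performed under a fixed $\PP$, so auxiliary integrands need not belong
to $\mathcal{H}_G^2$.

A process $K$ with $K_t\in\LG^1(\Omega_t)$ is a $G$-martingale if
$\E_s[K_t]=K_s$ for $s\le t$. In that case, conditioning at time $t$ and using
(G2) gives
\begin{equation}
\E[\zeta+c(K_T-K_t)]=\E[\zeta]\quad\text{for }\zeta\in\LG^1(\Omega_t),\ c\ge0,\
t\le T.\label{tower}
\end{equation}

\subsection{Quadratic $G$-BSDEs on finite horizon}

Fix $T>0$. The generators $f$ and $g^{ij}=g^{ji}$ are real functions of
$(t,\omega,y,z)\in[0,T]\times\Omega\times\R\times\R^d$, progressively measurable
in $(t,\omega)$. We write $g=(g^{ij})_{i,j=1}^d$.

\begin{condition}\label{Hf}
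There are positive constants $M_0,L_y,L_z$ such that each $h\in\{f,g^{ij}\}$
satisfies:
\begin{enumerate}
\item[(i)] $|h(t,\omega,0,0)|\le M_0$;
\item[(ii)] $h$ has a modulus of continuity in $(t,\omega)$, for the uniform norm
on paths, that does not depend on $(y,z)$;
\item[(iii)] $|h(t,\omega,y,z)-h(t,\omega,y',z')|\le
L_y|y-y'|+L_z(1+|z|+|z'|)|z-z'|$.
\end{enumerate}
\end{condition}

\begin{definition}
Let $\mathfrak{S}_G^2(0,T)$ consist of the triplets $(Y,Z,K)$ in which
$Y\in\mathcal{S}_G^2(0,T)$, $Z\in\mathcal{H}_G^2(0,T;\R^d)$, and $K$ is a
nonincreasing $G$-martingale with $K_0=0$ and $K_T\in\LG^2(\Omega_T)$. Such a
triplet is a bounded solution on $[0,T]$ if it satisfies (\ref{eq}) for
$t\in[0,T]$ and $|Y|$ is bounded by a constant.
\end{definition}

The equation shows that $K$ is continuous. By (G2), the restriction of a bounded
solution to a shorter interval $[0,T']$ is again a bounded solution.

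\begin{theorem}[\cite{HLS}]\label{finite}
Under Assumption \ref{Hf}, there is a bounded solution on $[0,T]$ with $Y_T=0$.
\end{theorem}

The exposition in \cite{HLS} is written for $d=1$. We take the result in the
$d$-dimensional form in which it is quoted and used in \cite[Theorem 2.9]{LSW},
and we need only existence for the terminal value zero. Assumption \ref{Hf} (ii)
plays no other role in this paper.

By (G1), the generators can be merged into the single driver
\[
F(t,y,z):=f(t,y,z)+\operatorname{tr}[\gamma_tg(t,y,z)],
\]
and (\ref{eq}) becomes
\begin{equation}
dY_t=-F(t,Y_t,Z_t)dt+Z_tdB_t+dK_t.\label{dY}
\end{equation}
With $M:=(1+\bar\sigma_\Sigma^2)M_0$ and
$L:=(1+\bar\sigma_\Sigma^2)\max\{L_y,L_z\}$, we have
\begin{equation}
|F(t,0,0)|\le M,\qquad
|F(t,y,z)-F(t,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|.\label{lip}
\end{equation}
In particular,
\begin{equation}
|F(t,y,z)|\le c_R(1+|z|^2)\quad\text{for }|y|\le R,\quad\text{where }
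c_R:=M+LR+2L.\label{growth}
\end{equation}

\section{A maximum principle and an exponential corrector\label{Max}}

This section provides the two tools of the proof. In the first, it is essential
that the constant $N$ may be arbitrarily large.

\begin{lemma}\label{MP}
Let $X$ be a bounded continuous process on $[0,T]$ with
$X_t\in\LG^1(\Omega_t)$ for every $t$. Suppose that
\[
dX_t\ge b_tdt+H_tdB_t+dK_t,
\]
where $K$ is a continuous nonincreasing $G$-martingale, and $b,H$ are
progressively measurable with $\EP[\int_0^T(|b_t|+|H_t|^2)dt]<\infty$ for all
$\PP\in\mathcal{P}_G$. If $X_T\le0$ and, for some constant $N\ge0$,
\[
b_t\ge-N|H_t|^2\quad\text{on }\{X_t>0\},
\]
then $X_t\le0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $|X|\le r$. Choose $p\ge3$ with $\us^2(p-1)\ge2Nr$ and put
$\varphi(x):=(x^+)^p$. Then $\varphi$ is of class $C^2$, and
$\frac12\us^2\varphi''\ge N\varphi'$ on $[-r,r]$. Since $\varphi'$ and
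$\varphi''$ vanish on $(-\infty,0]$, it follows that
\[
\varphi'(X_s)b_s+\tfrac12\varphi''(X_s)H_s^\top\gamma_sH_s\ge0.
\]
Moreover, $0\le\varphi'(X_s)\le\varphi'(r)$ and $K$ is nonincreasing. Hence
It\^{o}'s formula under any $\PP\in\mathcal{P}_G$ yields
\[
0=\varphi(X_T)\ge\varphi(X_t)+\int_t^T\varphi'(X_s)H_sdB_s+\varphi'(r)(K_T-K_t).
\]
The stochastic integral has mean zero under $\PP$. Also
$\varphi(X_t)\in\LG^1(\Omega_t)$, because $\varphi$ is Lipschitz on $[-r,r]$.
Taking $\EP$, then the supremum over $\PP$, and using (\ref{tower}), we obtain
\[
0\ge\E\big[\varphi(X_t)+\varphi'(r)(K_T-K_t)\big]=\E[\varphi(X_t)].
\]
Thus $X_t\le0$.
\end{proof}

Next we attach to a bounded solution a bounded process with a strictly positive
drift.

\begin{lemma}\label{corrector}
Let Assumption \ref{Hf} hold, and let $(Y,Z,K)$ be a bounded solution on $[0,T]$
with $|Y|\le R$. There are continuous adapted processes $W,\eta$, with
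$W_t\in\LG^1(\Omega_t)$, and a constant $C_0>0$ depending only on $G,T,R,M,L$,
such that $-C_0\le W\le0$, $C_0^{-1}\le\eta\le C_0$ and
\begin{equation}
dW_t\ge7L\eta_t(1+|Z_t|^2)dt-\eta_tZ_tdB_t.\label{dW}
\end{equation}
\end{lemma}

\begin{proof}
Set $\beta:=c_R+7L$, $\lambda:=2\beta/\us^2$ and
\[
W_t:=e^{-\lambda Y_t}-e^{\lambda R}\big(1+\beta\lambda(T-t)\big),\qquad
\eta_t:=\lambda e^{-\lambda Y_t}.
\]
The bounds follow from $|Y|\le R$, and $W_t$ is a Lipschitz function of
$Y_t\in[-R,R]$. By (\ref{dY}) and It\^{o}'s formula,
\[
dW_t=\Big(\beta\lambda e^{\lambda R}+\frac\lambda2\eta_tZ_t^\top\gamma_tZ_t
+\eta_tF(t,Y_t,Z_t)\Big)dt-\eta_tZ_tdB_t-\eta_tdK_t.
\]
The three terms in parentheses are at least $\beta\eta_t$, $\beta\eta_t|Z_t|^2$
and $-c_R\eta_t(1+|Z_t|^2)$, respectively. As $-\eta_tdK_t\ge0$, this proves
(\ref{dW}).
\end{proof}

\section{Infinite horizon quadratic $G$-BSDEs\label{Inf}}

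The generators are now defined for all $t\ge0$. Assumption \ref{Hf} is
understood to hold on every $[0,T]$, with $M_0$ independent of $T$. We add the
monotonicity condition of \cite{LSW}.

\begin{condition}\label{HI}
For some $\mu>0$ and all $t,\omega,y,y',z$,
\[
(y-y')\big(f(t,y,z)-f(t,y',z)\big)
+2G\big((y-y')(g(t,y,z)-g(t,y',z))\big)\le-\mu|y-y'|^2.
\]
\end{condition}

Since $\gamma_t\in\Gamma$, this condition implies
\begin{equation}
F(t,y,z)-F(t,y',z)\le-\mu(y-y')\quad\text{for }y>y'.\label{mono}
\end{equation}

\begin{definition}
A solution to (\ref{eq}) on the infinite horizon is a triplet in
$\mathfrak{S}_G^2(0,\infty):=\bigcap_{T>0}\mathfrak{S}_G^2(0,T)$ for which
(\ref{eq}) holds whenever $0\le t\le T<\infty$. It is called bounded if $|Y|$ is
bounded on $[0,\infty)$ by a constant.
\end{definition}

\subsection{Two stability lemmas}

The first lemma is the key step. It will give uniqueness, the uniform bound and
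the convergence of the finite horizon solutions.

\begin{lemma}\label{key}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be bounded solutions on $[0,T]$ for generators
satisfying Assumption \ref{Hf}, with drivers $F$ and $F'$. Suppose that $F$
satisfies (\ref{mono}), and that $Y_T\le Y_T'+\delta$ and $F\le F'+\rho$ for
constants $\delta,\rho\ge0$. Then
\[
Y_t-Y_t'\le u_t:=\delta e^{-\mu(T-t)}+\frac\rho\mu,\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}
Put $D:=Y-Y'-u$ and $V:=Z-Z'$, so that $D_T\le0$. Since
$du_t=(\mu u_t-\rho)dt$, $F'+\rho\ge F$ and $-dK'_t\ge0$, equation (\ref{dY})
gives
\[
dD_t\ge a_tdt+V_tdB_t+dK_t,\qquad a_t:=F(t,Y_t',Z_t')-F(t,Y_t,Z_t)-\mu u_t.
\]
On $\{D_t>0\}$ we have $Y_t-Y_t'>u_t\ge0$. Thus, by (\ref{mono}) and
(\ref{lip}),
\begin{equation}
a_t\ge F(t,Y_t',Z_t')-F(t,Y_t',Z_t)\ge-L(1+2|Z_t|+|V_t|)|V_t|
\quad\text{on }\{D_t>0\}.\label{a}
\end{equation}

Let $W,\eta,C_0$ be given by Lemma \ref{corrector} for $(Y,Z,K)$. For
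$0<\varepsilon\le1/C_0$, define
\[
X:=D+\varepsilon W,\qquad\theta:=\varepsilon\eta\in[\varepsilon/C_0,1],\qquad
H:=V-\theta Z.
\]
Then $X$ is bounded and continuous, $X_t\in\LG^1(\Omega_t)$, and
\[
dX_t\ge b_tdt+H_tdB_t+dK_t,\qquad b_t:=a_t+7L\theta_t(1+|Z_t|^2).
\]
The integrability of $b$ and $H$ required in Lemma \ref{MP} follows from
(\ref{growth}) and $Z,Z'\in\mathcal{H}_G^2(0,T;\R^d)$. Using first Young's
inequality and $\theta\le1$, and then $|V|^2\le2|H|^2+2\theta^2|Z|^2$, we get
\begin{equation}
(1+2|Z|+|V|)|V|\le\theta(1+|Z|^2)+\frac3\theta|V|^2
\le7\theta(1+|Z|^2)+\frac6\theta|H|^2.\label{young}
\end{equation}
As $W\le0$, we have $X_T\le0$ and $\{X_t>0\}\subset\{D_t>0\}$. Therefore
(\ref{a}) and (\ref{young}) show that
\[
b_t\ge-\frac{6LC_0}\varepsilon|H_t|^2\quad\text{on }\{X_t>0\}.
\]
Lemma \ref{MP} gives $X\le0$, and hence $D\le\varepsilon C_0$. Letting
$\varepsilon\to0$ completes the proof.
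\end{proof}

The second lemma says that $Y$ controls the other two components. Estimates of
this type are standard (see \cite{HJPS,HLS}); we include a proof based on
(\ref{dW}).

\begin{lemma}\label{ZK}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be bounded solutions on $[0,T]$ for the same
generators satisfying Assumption \ref{Hf}. If $|Y|,|Y'|\le R$ and
$|Y-Y'|\le\delta$, then
\[
\E\Big[\int_0^T|Z_t-Z_t'|^2dt+\sup_{t\le T}|K_t-K_t'|^2\Big]\le C\delta,
\]
where $C$ depends only on $G,T,R,M,L$.
\end{lemma}

\begin{proof}
We may assume $\delta\le2R$. Fix $\PP\in\mathcal{P}_G$ and write $\|\cdot\|$ for
the norm of $L^2(\PP)$. The constant $C$ may change from line to line but does
not depend on $\PP$.

Let $Q:=\int_0^T(1+|Z_t|^2)dt$. Integration of (\ref{dW}) gives
\[
0\le\frac{7L}{C_0}Q\le C_0+\int_0^T\eta_tZ_tdB_t.
\]
Taking expectations shows that $\EP[Q]\le C$. It\^{o}'s isometry then shows that
$\|Q\|\le C$, and (\ref{dY}) and (\ref{growth}) give $\|K_T\|\le C$. The same
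bounds hold for $Q':=\int_0^T(1+|Z'_t|^2)dt$ and $K_T'$.

Put $U:=Y-Y'$, $V:=Z-Z'$ and $S:=\int_0^T|V_t|^2dt\le2(Q+Q')$. By It\^{o}'s
formula for $U^2$,
\[
\us^2S\le\delta^2+2\delta\big(c_R(Q+Q')+|K_T|+|K_T'|\big)
+2\Big|\int_0^TU_tV_tdB_t\Big|.
\]
The last integral has norm at most $\bar\sigma\delta\,\EP[S]^{1/2}\le C\delta$.
Hence $\EP[S]\le\|S\|\le C\delta$.

Finally, (\ref{dY}), (\ref{lip}) and the Cauchy--Schwarz inequality yield
\[
\sup_{t\le T}|K_t-K_t'|\le(2+LT)\delta+L\sqrt{3(Q+Q')S}
+\sup_{t\le T}\Big|\int_0^tV_sdB_s\Big|.
\]
By Doob's inequality, the second moment of the right side is at most
\[
C\big(\delta^2+\|Q+Q'\|\,\|S\|+\EP[S]\big)\le C\delta.
\]
It remains to take the supremum over $\PP$.
\end{proof}

\subsection{Existence and uniqueness}

We begin with the comparison theorem on the infinite horizon
\cite[Theorem 4.8]{LSW}.

\begin{theorem}\label{comparison}
For $l=1,2$, let $(Y^l,Z^l,K^l)$ be a bounded solution on the infinite horizon for
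generators $f_l,g_l$ satisfying Assumptions \ref{Hf} and \ref{HI}. Then
$f_1\le f_2$ and $g_1\le g_2$ imply $Y^1\le Y^2$.
\end{theorem}

\begin{proof}
Since $\gamma_t\ge0$, the drivers satisfy $F_1\le F_2$. Let $|Y^1|,|Y^2|\le R$.
Lemma \ref{key} with $\rho=0$ and $\delta=2R$ gives
$Y_t^1-Y_t^2\le2Re^{-\mu(T-t)}$ for every $T\ge t$. Now let $T\to\infty$.
\end{proof}

We can now prove the main result, \cite[Theorem 4.9]{LSW}.

\begin{theorem}\label{main}
Under Assumptions \ref{Hf} and \ref{HI}, equation (\ref{eq}) has exactly one
solution $(Y,Z,K)\in\mathfrak{S}_G^2(0,\infty)$ with uniformly bounded $Y$. This
solution satisfies $|Y|\le(1+\bar\sigma_\Sigma^2)M_0/\mu$.
\end{theorem}

\begin{proof}
Two bounded solutions have the same $Y$ by Theorem \ref{comparison}. They then
have the same $Z$ and $K$ by Lemma \ref{ZK} with $\delta=0$.

For existence, let $(Y^n,Z^n,K^n)$ be a bounded solution on $[0,n]$ with
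$Y_n^n=0$, as provided by Theorem \ref{finite}. The triplet $(0,0,0)$ is a
bounded solution for the generators $f-f(\cdot,0,0)$ and $g-g(\cdot,0,0)$. Their
driver satisfies (\ref{mono}) and differs from $F$ by at most $M$. Applying Lemma
\ref{key} to these two solutions in both orders, with $\delta=0$ and $\rho=M$, we
find
\[
|Y_t^n|\le R:=M/\mu,\qquad0\le t\le n.
\]
In particular, $|Y_n^m-Y_n^n|\le R$ for $m\ge n$. Lemma \ref{key} on $[0,n]$, now
with $\delta=R$ and $\rho=0$, gives
\begin{equation}
|Y_t^m-Y_t^n|\le Re^{-\mu(n-t)},\qquad0\le t\le n\le m.\label{cauchyY}
\end{equation}
Fix $T>0$. By Lemma \ref{ZK} on $[0,T]$, there is a constant $C_T$ such that
\begin{equation}
\E\Big[\int_0^T|Z_t^m-Z_t^n|^2dt+\sup_{t\le T}|K_t^m-K_t^n|^2\Big]
\le C_Te^{-\mu n},\qquad T\le n\le m.\label{cauchyZ}
\end{equation}

Thus $Y^n\to Y$ in $\mathcal{S}_G^2(0,T)$, with $|Y|\le R$, and $Z^n\to Z$ in
$\mathcal{H}_G^2(0,T;\R^d)$. Since the rate in (\ref{cauchyZ}) is geometric,
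$K^n$ converges q.s.\ uniformly on $[0,T]$ to a continuous nonincreasing process
$K$ with $K_0=0$. Moreover, $K_t^n\to K_t$ in $\LG^2(\Omega_t)$ for each $t$. By
(G2), the identity $\E_s[K_t^n]=K_s^n$ passes to the limit, so $K$ is a
$G$-martingale. The limits obtained for different $T$ are consistent, and they
define a triplet $(Y,Z,K)\in\mathfrak{S}_G^2(0,\infty)$.

Finally, by (\ref{lip}) and the Cauchy--Schwarz inequality,
\begin{align*}
&\E\Big[\int_0^T|F(t,Y_t^n,Z_t^n)-F(t,Y_t,Z_t)|dt\Big]\\
&\qquad\le LT\|Y^n-Y\|_{\mathcal{S}_G^2}
+L\big(\sqrt T+\|Z^n\|_{\mathcal{H}_G^2}+\|Z\|_{\mathcal{H}_G^2}\big)
\|Z^n-Z\|_{\mathcal{H}_G^2}\longrightarrow0.
\end{align*}
The stochastic integrals converge by It\^{o}'s isometry. Letting $n\to\infty$ in
the equation for $(Y^n,Z^n,K^n)$ on $[t,T]$ shows that $(Y,Z,K)$ satisfies
(\ref{eq}).
\end{proof}

\begin{remark}
Lemma \ref{key} also yields the finite horizon comparison theorem for bounded
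solutions \cite[Theorem 4.6]{LSW}, which does not assume monotonicity. Let
$k:=L+1$ and $\tilde K_t:=\int_0^te^{ks}dK_s$. Approximation by Riemann sums
gives $\tilde K_t\in\LG^2(\Omega_t)$, and the inequalities
$e^{kT}(K_t-K_s)\le\tilde K_t-\tilde K_s\le0$ for $s\le t$ show that $\tilde K$ is
a nonincreasing $G$-martingale. Hence $(e^{kt}Y_t,e^{kt}Z_t,\tilde K_t)$ is a
bounded solution with driver $e^{kt}F(t,e^{-kt}y,e^{-kt}z)-ky$. This driver
satisfies (\ref{lip}) with other constants and (\ref{mono}) with $\mu=1$, which
is all that the proof of Lemma \ref{key} uses. Transforming both equations and
taking $\delta=\rho=0$, we see that $Y_T\le Y_T'$ and $F\le F'$ imply $Y\le Y'$.
\end{remark}

\end{document}
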